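\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,stmaryrd,hyperref}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\title{The symplectic structure of Gelfand-Zeitlin singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hamiltonian group actions, Gelfand-Zeitlin systems, normal forms, degenerate singularities}

\begin{document}

\begin{abstract}
We prove a symplectic normal form, near every fiber, for the Gelfand-Zeitlin system of every multiplicity free Hamiltonian $U(n)$ or $SO(n)$ manifold. For coadjoint orbits we then classify the singularities completely: two of them are symplectically equivalent if and only if they are topologically equivalent, and this can be decided from their patterns by an explicit list of moves. We end by showing that this rigidity fails for general compact multiplicity free manifolds.
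\end{abstract}

\maketitle

\section{Introduction}

Gelfand-Zeitlin systems \cite{gs1,gs2} resemble toric systems in having global action variables and a convex image. Their singularities, however, are usually degenerate, so the normal form theory of non-degenerate singularities does not apply to them.

The individual fibers are by now well understood. Using the symplectic contraction of Hilgert-Manon-Martens \cite{hmm}, Lane showed that on a multiplicity free manifold with proper moment map each fiber is a tower of bundles of homogeneous spaces over a torus \cite{lane}. On coadjoint orbits the fibers were shown to be isotropic submanifolds by Cho-Kim-Oh, Cho-Kim and Bouloc-Miranda-Zung \cite{cko,ck,bmz}. Carlson-Lane wrote them as products of biquotients and computed their cohomology \cite{cl}, and Choi-Kim recently described the maximal torus action on these products \cite{choikim}.

Much less is known about the system in a neighbourhood of a fiber. Alamiddine found a symplectic normal form near the Lagrangian $3$-sphere in a regular $U(3)$ orbit \cite{al}, Kerr studied other systems with spherical fibers \cite{kerr}, and Carlson-Lane obtained weak local models, which describe the topology over one face or two adjoining faces of the polytope. Finding the normal forms and symplectic invariants in general is part of a problem of Zung \cite[Problem 2.9]{bmmt}; see also the introductions of \cite{lane2,cl}.

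In this paper we solve that problem for Gelfand-Zeitlin systems on coadjoint orbits, and its normal form part on all multiplicity free manifolds. We prove that:
\begin{enumerate}[i)]
\item near any fiber of the Gelfand-Zeitlin system of a multiplicity free $U(n)$ or $SO(n)$ manifold, the symplectic form and all the action variables are given by an explicit homogeneous model $(T^*L\times V)\sslash H$ (Theorems \ref{th:chain} and \ref{th:gz});
\item on a coadjoint orbit, this model is a product over the connected components of the Gelfand-Zeitlin pattern (Theorem \ref{th:gz}); and
\item two singularities on unitary or orthogonal coadjoint orbits, regular or not, are symplectically equivalent if and only if they are topologically equivalent. A complete invariant is the poset of nearby faces of the polytope, labelled by the dimensions and fundamental groups of the fibers (Theorem \ref{th:main}).
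\end{enumerate}

Thus, unlike focus-focus and hyperbolic fibers, these singularities have no symplectic invariants beyond their topology. On regular unitary orbits the labels are unnecessary, which gives a local analogue of Delzant's theorem (Corollary \ref{cor:regular}). Two examples mark the limits of these statements. On non-regular orbits even the integral affine tangent cone of the polytope does not determine the singularity, and iii) is false for general compact multiplicity free manifolds, whose singularities we do not classify.

In Section 2 we prove the normal form for an arbitrary Hamiltonian manifold and chain of groups. The proof inserts copies of $T^*K$, as in \cite{hmm}, and applies the Marle-Guillemin-Sternberg theorem to each of them. That theorem was proposed as a route to Gelfand-Zeitlin normal forms in \cite{lane2}, where its input was computed for one step of the unitary chain. In Section 3 we make the model explicit; its zero section is the balanced product of \cite{cl}. In Section 4 we construct equivalences between the models, and in Section 5 we prove that there are no others.

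\section{A normal form along a chain of groups}

All reductions are taken at level $0$. For a compact Lie group $G$ we write $T^*G=G\times\fg^*$, with the $G\times G$ action $(a,b)\cdot(g,\eta)=(agb^{-1},b\eta)$ and moment map $(g\eta,-\eta)$. For every Hamiltonian $G$-manifold $(X,\alpha)$ there is an isomorphism
\begin{equation}\label{eq:unit}
(T^*G\times X)\sslash G\cong X,\qquad [(g,\alpha(y)),y]\mapsto gy .
\end{equation}
If $y\in X$ and $\xi=\alpha(y)$, the \emph{symplectic slice} at $y$ is the symplectic $G_y$-module $V=\ker d\alpha_y/T_y(G_\xi y)$. As $G_y$-modules,
\begin{equation}\label{eq:witt}
T_yX\cong \fg/\fg_y\oplus\fg_\xi/\fg_y\oplus V .
\end{equation}
We use the following two standard results \cite{gs3,marle,sl}.

\begin{Theorem}\label{th:standard}
Let $G$ be compact and connected, and let $X,y,\xi,V$ be as above.
\begin{enumerate}
\item (Cross-sections.) If $S$ is a sufficiently small invariant neighbourhood of $\xi$ in $\fg_\xi^*\subseteq\fg^*$, then $G\times_{G_\xi}S\to\fg^*$ is an open embedding, and $\alpha^{-1}(S)$ is a Hamiltonian $G_\xi$-manifold with the restricted symplectic form and moment map.
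\item (Marle-Guillemin-Sternberg.) If $\xi=0$, an invariant neighbourhood of $Gy$ is isomorphic, as a Hamiltonian $G$-manifold, to a neighbourhood of the zero section of $(T^*G\times V)\sslash G_y$, by a map sending $y$ to $[1,0,0]$.
\end{enumerate}
\end{Theorem}

Let $K_1\to\cdots\to K_n$ be homomorphisms of compact connected Lie groups, which we omit from the notation. We assume that $K_1$ is a torus; this is no restriction, since it may be trivial. Let $(M,\omega,\mu)$ be a Hamiltonian $K_n$-manifold, let $\mu_k$ be the induced moment map for $K_k$, and let $s_k$ be the map sending an element of $\kk_k^*$ to its conjugate in the positive Weyl chamber. Put
$$\Lambda_k=s_k\circ\mu_k,\qquad \Lambda=(\Lambda_1,\dots,\Lambda_n).$$

Fix $x\in M$. Let $\xi_k=\mu_k(x)$, and let $L_k\le K_k$ be its stabilizer. For $k<n$, let $H_k$ and $V_k$ be the stabilizer and symplectic slice at $\xi_{k+1}$ for the action of $K_k$ on the coadjoint orbit $K_{k+1}\xi_{k+1}$. Let $H_n$ and $V_n$ be the stabilizer and symplectic slice at $x$. Then $H_k\le L_k$, and $H_k$ maps into $L_{k+1}$ for $k<n$. Set
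$$L=\prod L_k,\qquad H=\prod H_k,\qquad V=\bigoplus V_k .$$
The group $H$ acts freely on $L$ by $(h\cdot l)_k=h_{k-1}l_kh_k^{-1}$, where $h_0=1$. Hence
$$N=(T^*L\times V)\sslash H$$
is a symplectic manifold. We write its points as $[l,\zeta,v]$. Its \emph{zero section} $\{\zeta=0,\ v=0\}=L/H$ is compact, connected and isotropic. Choose the Weyl chamber of $K_k$ to contain $\xi_k$. Near $\xi_k$ it coincides with a Weyl chamber of $L_k$, and we let $s_{L_k}$ be the corresponding map on $\fl_k^*$.

\begin{Theorem}\label{th:chain}
There is a symplectomorphism $\Psi$ from a neighbourhood of the zero section of $N$ onto an open subset of $M$ such that
$$\Psi[l,0,0]=l_1\cdots l_nx,\qquad \Lambda_k\circ\Psi[l,\zeta,v]=\xi_k+s_{L_k}(\zeta_k).$$
\end{Theorem}

\begin{proof}
Put $K_0=K_{n+1}=1$, $X_k=T^*K_{k+1}$ for $0\le k<n$, and $X_n=M$. Each $X_k$ is a Hamiltonian $K_k\times K_{k+1}$-manifold; write its moment map as $(\alpha_k,-\beta_k)$. The group $K=\prod K_k$ acts freely on $\prod X_k$, with $K_k$ acting on $X_{k-1}$ and $X_k$. Its zero level $Z$ is given by $\beta_{k-1}=\alpha_k$, and we denote this common value by $\eta_k$. Applying \eqref{eq:unit} $n$ times identifies $Z/K$ with $M$ through
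$$\pi\big((g_1,\eta_1),\dots,(g_n,\eta_n),m\big)=g_1\cdots g_nm .$$
Downward induction gives $\mu_k(g_{k+1}\cdots g_nm)=\eta_k$. Therefore $\mu_k\circ\pi=g_1\cdots g_k\eta_k$ and $\Lambda_k\circ\pi=s_k(\eta_k)$.

Let $S_k$ be a small invariant ball about $\xi_k$ in $\fl_k^*$. The cross-section
$$Y_k=\alpha_k^{-1}(S_k)\cap\beta_k^{-1}(S_{k+1})$$
is a Hamiltonian $L_k\times L_{k+1}$-manifold, and $Z_S=Z\cap\prod Y_k$ is the zero level for $L$ on $\prod Y_k$. Since $\eta\colon Z\to\kk^*$ is equivariant, $K\times_LZ_S\to Z$ is an open embedding. So $\pi$ induces an open embedding
\begin{equation}\label{eq:open}
(Y_0\times\cdots\times Y_n)\sslash L\longrightarrow M .
\end{equation}
It is symplectic, because both forms pull back to the restriction of the product form to $Z_S$.

Let $y_k=(1,\xi_{k+1})$ for $k<n$, and $y_n=x$. The stabilizer of $y_k$ in $L_k\times L_{k+1}$ is $H_k$, embedded diagonally. Its symplectic slice is the same in $Y_k$ as in $X_k$. This slice is $V_k$, since for $k<n$ the reduced space $\beta_k^{-1}(\xi_{k+1})/L_{k+1}$ is the coadjoint orbit of $\xi_{k+1}$. Here $H_0=1$ and $V_0=0$, as $K_1$ is a torus.

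Subtract the central element $(\xi_k,-\xi_{k+1})$ from the moment map of $Y_k$; this does not change $Z_S$. By Theorem \ref{th:standard}(2), a neighbourhood of the orbit of $y_k$ is isomorphic to a neighbourhood of the zero section in
$$N_k=(T^*L_k\times V_k\times T^*L_{k+1})\sslash H_k .$$
After inverting the second group factor, we may take $H_k$ to act on $L_k$ from the right and on $L_{k+1}$ from the left, with $L_k\times L_{k+1}$ acting from the two remaining sides.

In $N_0\times\cdots\times N_n$ each $T^*L_k$ occurs twice. By \eqref{eq:unit}, reduction by $L_k$ merges the two copies, so $(\prod N_k)\sslash L=N$. The covector $\zeta_k$ of the merged copy is $L_k$-conjugate to $\eta_k-\xi_k$. Composing with \eqref{eq:open} gives $\Psi$, and
$$\Lambda_k\circ\Psi=s_k(\xi_k+\zeta_k)=\xi_k+s_{L_k}(\zeta_k)$$
for small $\zeta_k$. Finally, $[l,0,0]$ is represented by $((l_1,\xi_1),\dots,(l_n,\xi_n),x)\in Z_S$, which proves the first formula.
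\end{proof}

\begin{Remark}
Let $L_k'$ be the commutator subgroup of $L_k$. The group $H$ acts on the torus $\prod L_k/L_k'$ by translations, so $L/H$ is a bundle over a torus whose fiber through $x$ is $L_1'\cdots L_n'x$. By the description of symplectic contraction in \cite{lane}, this set is the fiber through $x$ of the branching contraction.
\end{Remark}

\section{Gelfand-Zeitlin systems}

From now on $K_k=U(k)$ for $1\le k\le n$, or $K_k=SO(k)$ for $1\le k\le n$. We identify $\kk_k^*$ with Hermitian matrices, purely imaginary in the orthogonal case, so that restriction takes the upper left corner. In the unitary case $s_k$ lists the eigenvalues in decreasing order. In the orthogonal case it lists the $\lfloor k/2\rfloor$ largest ones, and for even $k$ the last of these is multiplied by the sign of the Pfaffian. The lists $\Lambda_n(x),\dots,\Lambda_1(x)$, from top to bottom, are the rows of the \emph{pattern} of $x$.

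We recall two classical facts \cite{gs1,gs2}. First, $K_k$ acts transitively on the elements of a $K_{k+1}$-orbit whose corner lies in a given $K_k$-orbit. Second, the image under $\Lambda$ of a coadjoint orbit is the polytope of patterns with the given top row in which consecutive rows interlace:
$$\lambda_1\ge\lambda_1'\ge\lambda_2\ge\lambda_2'\ge\cdots .$$
In the orthogonal case the last term of this chain is replaced by its absolute value.

The unitary case of the next lemma is contained in \cite{lane2}. We give a short proof of both cases.

\begin{Lemma}\label{lem:step}
Let $k<n$, and let $m_t$ and $m_t'$ be the multiplicities of $t$ as an eigenvalue of $\xi_k$ and $\xi_{k+1}$. Put $d_t=\min(m_t,m_t')$. In the unitary case,
$$L_k=\prod_tU(m_t),\qquad H_k=\prod_tU(d_t),\qquad V_k=\bigoplus_{m_t=m_t'}\CC^{d_t}.$$
In the orthogonal case the same formulas hold with $t>0$, except that $L_k$ and $H_k$ have the additional factors $SO(m_0)$ and $SO(d_0)$. Up to conjugacy, $H_k$ embeds in $L_k$ and $L_{k+1}$ factor by factor in the standard way. The moment map of each summand of $V_k$ can be normalized to be $\pm vv^*$.
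\end{Lemma}

\begin{proof}
Let $E_t$ and $E_t'$ be the eigenspaces of $\xi_k$ and $\xi_{k+1}$. Let $c\in\CC^k$ be the off-diagonal part of the last column of $\xi_{k+1}$, and put $D_t=E_t\cap c^\perp=E_t'\cap\CC^k$. A vector $(y,\theta)\in E_t'$ satisfies $(\xi_k-t)y+\theta c=0$. If $c\not\perp E_t$, this forces $\theta=0$, so $E_t'=D_t$. Otherwise $E_t=D_t$. Hence $\dim D_t=d_t$ and $|m_t-m_t'|\le1$.

The group $H_k$ is the stabilizer of $c$ in $L_k$, so it has the stated form. If $E_t'\neq D_t$, the orthogonal complement of $D_t$ in $E_t'$ is spanned by $(-(\xi_k-t)^{-1}c,1)$, the inverse being taken on $E_t^\perp$. This vector is fixed by $H_k$, which gives the claim about the embeddings.

By \eqref{eq:witt}, as real $H_k$-modules,
$$\kk_{k+1}/\kk_k\cong\fl_{k+1}/\fh_k\oplus\fl_k/\fh_k\oplus V_k .$$
Up to trivial summands, the left side is $\bigoplus D_t$, and the first two terms on the right add up to $\bigoplus_{m_t\ne m_t'}D_t$. In the orthogonal case these sums run over $t\ge0$, we take the real points of $D_0$, and $m_0\ne m_0'$ by parity. Counting dimensions with $\sum_{t\in\RR}(m_t+m_t')=2k+1$ shows that $V_k$ has no trivial summand. Its nonzero summands $D_t$ are irreducible, pairwise inequivalent and of complex type. So they are symplectically orthogonal, and each carries a nonzero multiple of the standard form.
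\end{proof}

The data of Lemma \ref{lem:step} do not mix different eigenvalues. This suggests the following definitions. A \emph{word} is a sequence $w=(m_0,\dots,m_r)$ of integers, $r\ge1$, of one of two types.
\begin{itemize}
\item \emph{Unitary:} $m_0\ge0$, $m_j\ge1$ for $j\ge1$, $m_r=1$, and $|m_j-m_{j-1}|\le1$. Each \emph{flat} step $m_{j-1}=m_j$ carries a sign $\epsilon_j$. We put $G(m)=U(m)$.
\item \emph{Orthogonal:} $m_0\ge1$, $m_j\ge2$ for $j\ge1$, $m_r=2$, and $|m_j-m_{j-1}|=1$. We put $G(m)=SO(m)$.
\end{itemize}
A step with $m_j>m_{j-1}$ is an \emph{ascent}. Let
$$L_w=\prod_{j=1}^rG(m_j),\quad H_w=\prod_{j=1}^rG(\min(m_{j-1},m_j)),\quad V_w=\bigoplus_{j\text{ flat}}\CC^{m_j},$$
where $(h\cdot l)_j=h_{j+1}l_jh_j^{-1}$ with $h_{r+1}=1$, and the $j$th summand of $V_w$ has moment map $\epsilon_jv_jv_j^*$. The \emph{model} of $w$ is $N_w=(T^*L_w\times V_w)\sslash H_w$. Explicitly, it is the quotient by $H_w$ of the set of solutions of
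\begin{equation}\label{eq:level}
\zeta_j|=(l_{j-1}\zeta_{j-1}l_{j-1}^{-1})|+\epsilon_jv_jv_j^*,\qquad 1\le j\le r .
\end{equation}
Here $\zeta_0=0$, the bar denotes the corner of size $\min(m_{j-1},m_j)$, and the last term is present only at flat steps. Let $F_w=L_w/H_w$ be the zero section, and let $\Lambda_w$ list the eigenvalues of $\zeta_1,\dots,\zeta_r$, with the conventions above.

The values of $\Lambda_w$ form an array with rows $1,\dots,r$, to which we add a row $0$ of zeros. We call $m_j$ the \emph{size} of row $j$. At a flat step we draw row $j$ half a place to the left of row $j-1$ if $\epsilon_j=+$, and to the right otherwise. Let $C_w$ be the cone of such arrays in which consecutive rows interlace.

For example, the unitary word $(0,1)$ and the orthogonal word $(1,2)$ give $T^*S^1$, and $(1,1)$ gives $\CC$ with the function $\pm|v|^2$. We call these two models \emph{elementary}. The word $(1,2,1)$ gives $T^*S^3$, the case treated in \cite{al}.

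The \emph{words of a pattern} are obtained as follows. For each $t\in\RR$ in the unitary case, and each $t>0$ in the orthogonal case, list the multiplicities of the eigenvalue $t$ from the top row down. Take the maximal runs of positive terms, and put a $0$ in front of each run that does not begin in the top row. Read the signs from the positions of the entries. In the orthogonal case, also take the maximal runs of terms $\ge2$ in the list of multiplicities of $0$, and put a $1$ in front of each run that does not begin in the top row. Discard runs confined to the top row.

We call $M$ \emph{multiplicity free} if all its reduced spaces are discrete.

\begin{Theorem}\label{th:gz}
Let $M$ be a multiplicity free Hamiltonian $U(n)$ or $SO(n)$ manifold, and let $F$ be the connected component through $x$ of a fiber of $\Lambda$.
\begin{enumerate}
\item $F$ is a compact isotropic submanifold diffeomorphic to $L/H$. Near $F$, the system $(M,\omega,\Lambda)$ is given by Theorem \ref{th:chain}, with the data of Lemma \ref{lem:step}.
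\item If $M$ is connected and $\mu$ is proper, then $F$ is the whole fiber, and the neighbourhoods in $M$ and $N$ can be taken to be unions of fibers.
\item If $M$ is a coadjoint orbit, then $N=\prod N_w$, the product being over the words of the pattern of $x$. The map $\Lambda-\Lambda(x)$ corresponds to $\prod\Lambda_w$, up to the order and signs of the coordinates.
\end{enumerate}
\end{Theorem}

\begin{proof}
In the notation of the proof of Theorem \ref{th:chain}, the fiber through $x$ is the quotient by $L$ of
$$\prod_k\{\alpha_k=\xi_k,\ \beta_k=\xi_{k+1}\}.$$
For $k<n$ the $k$th factor is the orbit of $y_k$, by the transitivity recalled above. The last factor is $\mu^{-1}(\xi_n)$, in which $L_nx$ is open and closed. Thus $F=\Psi(L/H)$, which proves (1).

Under the hypotheses of (2), $\mu^{-1}(\xi_n)$ is connected \cite{lmtw} and $\Lambda$ is proper. So $F$ is the whole fiber, and every neighbourhood of $F$ contains the preimage of a ball about $\Lambda(x)$. On $N$, the map $(s_{L_k}(\zeta_k))_k$ has degree $2$ under the scaling $(\zeta,v)\mapsto(\tau^2\zeta,\tau v)$, and near the zero section it vanishes only on the zero section. Its norm is therefore bounded below by a positive multiple of $|\zeta|+|v|^2$. Hence the same statement about neighbourhoods holds in $N$.

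For a coadjoint orbit, $H_n=L_n$ and $V_n=0$. Reducing by $H_n$ removes $l_n$ and sets $\zeta_n=0$. By Lemma \ref{lem:step}, what remains is the product of the data $(L_w,H_w,V_w)$. The conjugations in that lemma are absorbed by left and right translations of the $L_k$. Finally, at a flat step \eqref{eq:level} gives $\tr\zeta_j-\tr\zeta_{j-1}=\epsilon_j|v_j|^2$, so interlacing forces the stated sign.
\end{proof}

We next record what the normal form says about nearby fibers. The words of a point $q\in C_w$ are defined by the same rule as those of a pattern, with row $0$ as the top row. The \emph{excess} of a fiber is its dimension minus its first Betti number. For the Betti number statement below, compare \cite{cko,cl}.

\begin{Lemma}\label{lem:fibers}
The image of $\Lambda_w$ is $C_w$. The fiber over $q\in C_w$ has the same dimension and fundamental group as the product of the $F_{\tilde w}$ over the words $\tilde w$ of $q$. These depend only on the open face containing $q$, and the first Betti number is the dimension of that face. The excess is a sum over the ascents $m-1\to m$ in the words of $q$: a unitary ascent with $m\ge2$ contributes $2m-1$, an ascent in an orthogonal word other than $(1,2)$ contributes $m-1$, and the others contribute $0$.
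\end{Lemma}

\begin{proof}
The word $w$ occurs in a pattern whose other words are all $(0,1)$. Indeed, start from a long top row that is generic apart from the prescribed multiplicity $m_0$. In each new row, an entry flanking the group of equal entries may be chosen to join the group or not. These choices realize every step, and all other entries can be chosen generically. Applying Theorem \ref{th:gz} to this pattern and to nearby ones, and using homogeneity, gives the first two statements.

The words are the connected components of the graph of inequalities that are equalities at $q$. A component with more than one entry is orthogonal exactly when both halves of some inequality $u\ge|u'|$ are equalities. So the words are constant on an open face, up to exchanging $(0,1)$ and $(1,2)$.

Since $H_w$ is connected, $\pi_1(F_w)$ is the cokernel of $\pi_1(H_w)\to\pi_1(L_w)$. For a unitary word this map is $(h_j)\mapsto(h_{j+1}-h_j)$, with $h_1=0$ if $m_0=0$. The cokernel is $\ZZ$ if $m_0=0$ and trivial otherwise. In an orthogonal word other than $(1,2)$, every row of size $2$ is adjacent to one of size $3$, so the cokernel is finite. In all cases its rank equals the dimension of the largest linear subspace of $C_w$. Summing over the words of $q$ gives the statement on Betti numbers. The last statement follows from $\dim F_w=\dim L_w-\dim H_w$.
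\end{proof}

\section{Equivalences between the models}

Write $\sim$ for the existence of a symplectomorphism between products of models that covers a linear isomorphism between their cones. A word with $r=0$ will stand for a point. The last move below is an instance of the classical duality between the left and right unitary actions on matrices, which was applied to Gelfand-Zeitlin systems in \cite{hk}.

\begin{Proposition}\label{prop:moves}
Let $w=(m_0,\dots,m_r)$ and $p=m_0$. The following \emph{reductions} hold, with signs inherited from $w$.
\begin{enumerate}[a)]
\item If $w$ is unitary and $m_j=1$ for some $0<j<r$, then $N_w\sim N_{(m_0,\dots,m_j)}\times N_{(m_j,\dots,m_r)}$.
\item If $m_1=p-1$, then $N_w\sim N_{(m_1,\dots,m_r)}$.
\item If $w=(p,p,p-1,m_3,\dots)$, then $N_w\sim\CC\times N_{(p-1,p-1,m_3,\dots)}$.
\end{enumerate}
Moreover, $N_w\sim N_{w'}$ if $w'$ is obtained from $w$ by one of the following \emph{moves}.
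\begin{enumerate}[a)]\setcounter{enumi}{3}
\item \emph{Twist at $j$.} If $w$ is unitary and either $j=0$ or $m_j=2$, change all the signs $\epsilon_i$ with $i>j$.
\item \emph{Swap.} If $m_0=m_1=m_2$, exchange $\epsilon_1$ and $\epsilon_2$.
\item \emph{Reversal.} If $p=1$, replace $w$ by $(m_r,\dots,m_0)$ in the unitary case, each flat step keeping its sign, and by $(1,m_r,\dots,m_1)$ in the orthogonal case.
\item \emph{Transposition.} If $w$ is unitary and non-increasing, $m_1=p$, and all signs are $+$, replace $w$ by $(c_r,c_r,c_{r-1},\dots,c_1)$ with all signs $+$. Here $c_j$ is the number of flat steps among the first $j$.
\end{enumerate}
A twist at $j$ reflects the rows below row $j$ from left to right. Reversal and transposition reverse the order of the rows.
\end{Proposition}

\begin{proof}
For a) and d), put $\delta=\prod_{i\ge j}\det l_i$. This function is invariant under $h_i$ for $i>j$, and $h_j$ multiplies it by $\det h_j^{-1}$.

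For a), replace the coordinate $l_j\in U(1)$ by $\delta$. The triple $(L_w,H_w,V_w)$ then splits as the stated product. The cotangent lift replaces $\zeta_i$ by $\zeta_i-\zeta_j$ for $i>j$.

For d) with $m_j=2$ and $j>0$, let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Conjugate $l_i$, $h_i$ and $v_i$ for all $i>j$, and send $l_j$ to $\delta\,\bar l_jJ$. This map preserves $\delta$, so it is a diffeomorphism. It is equivariant because $\bar h^{-1}J=(\det h)Jh^{-1}$ for $h\in U(2)$, and it is symplectic on $V_w$ once the signs are changed. If $Y_i=l_i^{-1}dl_i$, it replaces $Y_i$ by $\bar Y_i$ for $i>j$ and $Y_j$ by $Y_j+\sum_{i>j}\tr Y_i$. Hence its cotangent lift fixes $\zeta_i$ for $i\le j$, and sends $\zeta_i$ to $\tr\zeta_j-\bar\zeta_i$ for $i>j$. For $j=0$, conjugate all the variables.

For b), c), e) and g), suppose that $m_0\ge\dots\ge m_i$. Then the first $i$ factors of $H_w$ and $L_w$ agree, and reducing by them sets $l_1=\dots=l_i=1$. Equation \eqref{eq:level} now expresses $\zeta_1,\dots,\zeta_i$ through the vectors $v_j$.

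In b) we get $\zeta_1=0$. In c) we get $\zeta_1=\epsilon_1vv^*$ and $\zeta_2=\epsilon_1v'v'^*$, where $v=(v',v_p)$, and the coordinate $v_p$ splits off. In e) we get $\zeta_1=\epsilon_1v_1v_1^*$ and $\zeta_2=\zeta_1+\epsilon_2v_2v_2^*$. Here both $|v_1|^2$ and $|v_2|^2$ are linear in $\Lambda_w$, so we may exchange $v_1$ and $v_2$. In g) we get $N_w=V_w$, the space of arrays in the shape of a Young diagram with columns $v_j$. We have $\zeta_j=Z_jZ_j^*$, where $Z_j$ is the corner of size $m_j\times c_j$. Transposing the array is the required map, since $Z_j$ and $Z_j^T$ have the same singular values.

For f) in the orthogonal case, invert all the $l_j$ and reverse their order. The cotangent lift sends $\zeta_j$ to a conjugate of $-\zeta_j$. In the unitary case apply the same map to the word $(0,m_0,\dots,m_r)$, leaving $V_w$ fixed. By the proof of a), the model of this word is $T^*S^1\times N_w$, and the circle coordinate is the product $\delta$ of all the determinants. Thus $N_w$ is the quotient of $\{\delta=1\}$ by its null foliation, and the components of $\Lambda_w$ span the differences of eigenvalues. Inversion preserves $\{\delta=1\}$ and negates the eigenvalues, so it descends to the required equivalence.
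\end{proof}

Applying the reductions as long as possible writes every model as a product of elementary models and models of \emph{blocks}. A block is a word with $r\ge2$ and $p=m_0\ge1$ that is either
\begin{itemize}
\item unitary, with $m_1,m_2\ge p$ and $m_j\ge2$ for $0<j<r$; or
\item orthogonal, with $m_1=p+1$.
\end{itemize}
The four moves take blocks to blocks.

\section{Classification of the singularities}

The \emph{labelled poset} of a product of models is the poset of faces of its cone, each face being labelled by the dimension and fundamental group of the fibers over its interior. By Lemma \ref{lem:fibers}, the labels determine the dimension and the excess of each face. We will recover the blocks from this poset.

\subsection{Walls}

Fix a block $w$. Interlacing with row $0$ forces a triangle of entries to vanish. We call these entries \emph{forced} and the others \emph{free}. Give the entries integer horizontal positions $z$, increasing to the left, so that an entry at position $z$ is bounded below by the entries at position $z-1$ in the adjacent rows.

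Suppose that $w$ is unitary. Let $*$ be the lowest forced entry. It lies in row $p-1$, and we place it at $z=0$. For $0\le j\le p$, row $j$ consists of $a_j$ free \emph{left} entries, then $p-j$ forced entries, then $b_j$ free \emph{right} entries. Starting from $a_0=b_0=0$, each of these two numbers increases by $0$ or $1$ at each step. Both increase at an ascent, only $a_j$ at a flat step with sign $+$, and only $b_j$ at a flat step with sign $-$. So they determine the first $p$ steps of $w$.

Let $x_j$ be the last left entry and $y_j$ the first right entry of row $j$, when these exist. Let $A$ and $B$ be the numbers of entries $x_j$ and $y_j$. The definition of a block gives
\begin{equation}\label{eq:block}
\max(A,B)=p,\qquad m_p\ge2,\qquad a_2+b_2\ge2\ \text{ if }p\ge2 .
\end{equation}
The inequalities involving forced entries all follow from
$$\cdots\ge x_{p-1}\ge x_p\ge *\ge y_p\ge y_{p-1}\ge\cdots .$$

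Suppose that $w$ is orthogonal. The entries of row $j$ have positions $z=m_j-2,m_j-4,\dots\ge0$, and the signed entries are those at $z=0$. An entry is free exactly when $j+z\ge p$. Let $x_j$ be the entry at position $p-j$ in row $j$, for $1\le j\le p$. The inequalities involving forced entries all follow from $x_1\ge\dots\ge x_{p-1}\ge|x_p|$.

In both cases, the facets of $C_w$ correspond bijectively to the interlacing inequalities between free entries, together with $x_p\ge*$ and $*\ge y_p$ in the unitary case. Here $u\ge|u'|$ counts as two inequalities. To see this, start from the \emph{standard point}, at which each free entry equals its position and each of these inequalities has slack $1$. Moving the two entries of one inequality by $\frac12$ each makes it, and no other, an equality. (If $*$ has moved, translate it back to $0$ together with all the free entries.)

A \emph{wall} is a face of one of the following kinds.
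\begin{itemize}
\item The face $\{u=u'\}$, where $u,u'$ are adjacent free entries of a row; and also $\{u=-u'\}$ if $u'$ is signed. Its position is the midpoint of those of $u$ and $u'$. It lies in exactly four facets: the \emph{upper pair} joining $u$ and $u'$ to the entry between them in the row above, and the \emph{lower pair} doing the same in the row below.
\item In an orthogonal block, the face $\{u=0\}$, where $u$ is a free entry at position $1$. We call this wall \emph{short} and give it position $0$. It lies exactly in the facets $u=\pm u'$, where $u'$ is a free signed entry of an adjacent row.
\end{itemize}
These lists of facets are verified by changing only the one or two defining entries of the standard point. They show that no wall contains another.

Call two walls \emph{neighbours} if they lie in a common facet. This happens exactly when they are in consecutive rows and their positions differ by $1$, or when they form a pair $\{u=\pm u'\}$. In a unitary block we distinguish three walls of row $p$, when they exist: the wall $Q_L$ of the last two left entries, the wall $Q_0=\{x_p=y_p\}$, and the wall $Q_R$ of the first two right entries. Note that $Q_0$ has no neighbour in row $p-1$.

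For a wall $Q$, let $\cF(Q)$ be the set of faces contained in $Q$ and in no other wall. Let $e(Q)$ be the largest excess of a face in $\cF(Q)$. Call $Q$ \emph{special} if $\cF(Q)$ contains a face of excess $0$.

\begin{Lemma}\label{lem:walls}
Let $w$ be a block.
\begin{enumerate}
\item The walls are the maximal faces of positive excess. A short wall in row $p-1$ has excess $2$, and all other walls have excess $3$. Among the latter, the short ones are those whose fundamental group has torsion.
\item Let $w$ be unitary. If $p=1$, no wall is special. If $p\ge2$, the special walls are those of $Q_L,Q_0,Q_R$ that exist.
\item Let $w$ be unitary. Then $e(Q)=3$ for $Q\ne Q_0$, and $e(Q_0)=2\min(A,B)+1$. When $Q_0$ exists, $A\ne B$ if and only if some face of excess $e(Q_0)$ in $\cF(Q_0)$ contains a face of excess $0$ in $\cF(Q_0)$.
\item If $w$ is orthogonal and $p\ge2$, the short wall $Q$ in row $p-1$ has $e(Q)=p$.
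\end{enumerate}
\end{Lemma}

\begin{proof}
We compute excesses by Lemma \ref{lem:fibers}. Let $q\in C_w$, and call the word of $q$ that begins in row $0$ its \emph{top word}.

Suppose first that $w$ is unitary. Let $\tilde a_j$ and $\tilde b_j$ count the left and right entries of row $j\le p$ that vanish at $q$. These numbers are non-decreasing in $j$. An ascent of the top word in a row $j\le p$ requires both to increase, so it forces $q\in Q_0$. Any other ascent to a multiplicity $m\ge2$ puts $q$ in $m-1$ walls of that row. Hence a point in no wall has excess $0$.

Now let $q$ lie in exactly one wall $Q$. If the entries defining $Q$ are not vanishing entries of a row $j\le p$, the only contribution is an ascent $1\to2$, and the excess is $3$. Otherwise monotonicity shows that $j=p$ and that $(\tilde a_p,\tilde b_p)$ is $(2,0)$, $(1,1)$ or $(0,2)$. Correspondingly $Q$ is $Q_L$, $Q_0$ or $Q_R$. In the first and last cases the excess is $0$. In the middle case, let $\tilde A$ and $\tilde B$ be the numbers of vanishing $x_j$ and $y_j$. The excess is $2\tilde A+1$ if $\tilde A=\tilde B$, and $0$ otherwise.

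The first and last cases occur whenever $Q_L$ and $Q_R$ exist, and the middle one occurs with every $1\le\tilde A\le A$ and $1\le\tilde B\le B$. Indeed, in the poset of free entries and $*$, consider the interval from $*$ to the entry preceding $x_p$, its mirror image, or the interval $[y_i,x_j]$. An interval can be collapsed to a point, so some $q$ vanishes exactly on it and has all other free entries distinct. The faces obtained from nested intervals are nested. Passing to a subface cannot decrease $\tilde A$ or $\tilde B$. Together with \eqref{eq:block}, this proves (1) for unitary blocks, (2) and (3).

Suppose next that $w$ is orthogonal. At a point in no wall, the unitary words have all terms at most $1$, and the kernel has dimension $1$ in every row $j\ge p-1$ of odd size. So the top word has no ascent, the other orthogonal words are $(1,2)$, and the excess is $0$. At a generic point of a wall, the only word that contributes is $(0,1,2,1)$, $(1,2,3,2)$ or $(p,p-1,\dots,2,3,2)$. These give $U(2)$, $SO(3)$ and $S^2$ respectively, which proves (1).

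For (4), let $q$ lie only in $Q$. Its top word has the terms $3,2$ in rows $p-1,p$ and ends there. It therefore has a single ascent, in some row $1\le i\le p-1$, and the excess is $p-i+1$. The case $i=1$ is obtained by setting $x_1=\dots=x_p=0$ in the standard point.
\end{proof}

\subsection{Recovering the blocks}

\begin{Proposition}\label{prop:recover}
Suppose that two products of blocks and elementary models have isomorphic labelled posets. Then their blocks can be matched so that corresponding blocks are related by moves, and they have the same numbers of factors $T^*S^1$ and $\CC$.
\end{Proposition}

\begin{proof}
Excess is additive in products. So the maximal faces of positive excess are the walls of the blocks, each multiplied by the cones of the other factors. Faces in no wall have excess $0$, so the invariants of Lemma \ref{lem:walls} can be computed in the product. The isomorphism therefore preserves walls, short walls, neighbours and these invariants. Whenever we apply a move, we compose the isomorphism with the one induced by that move.

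\smallskip
\emph{Step 1: orthogonal blocks.} Call two short walls \emph{linked} if the codimension of their intersection is less than the sum of their codimensions. This happens exactly when they make a common signed entry vanish, that is, when they belong to one block and lie two rows apart. Every orthogonal block has a short wall, in row $r-1$, and its short walls form a path under linking.

A wall in row $j$ at position $z\ge1$ has a neighbour in row $j+1$ at position $z-1$. Thus every wall of the block is connected to this path, and the isomorphism matches the orthogonal blocks in pairs $w,w'$. Moreover, $z$ is the distance from the wall to the set of short walls in the graph of neighbours, and $j+z$ is the row of the lowest short wall at that distance.

If $p\ge2$, the path begins in row $p-1$ with the only wall of excess $2$, and Lemma \ref{lem:walls}(4) recovers $p$. If $p=1$, there is no such wall and the path begins in row $2$; after a reversal we may assume that its direction is preserved. In either case $p=p'$ and the row of every wall is preserved. The last row containing a wall is $r-1$. For fixed $p$ and $j$, the number of walls in row $j$ is a strictly increasing function of $m_j$ on its possible range, namely $m_j\ge\max(2,p+2-j)$ with $m_j\equiv p+j\pmod 2$. Hence $w=w'$.

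\smallskip
\emph{Step 2: the rows of a unitary block.} Row $j$ has $m_j-1\ge1$ walls for $p\le j<r$. The walls in two consecutive such rows form a path of neighbours running from left to right. Every wall above row $p$ has a neighbour in the next row. So the walls of a unitary block form a connected graph, and the isomorphism matches the unitary blocks in pairs $w,w'$.

Two of the four facets containing a wall $Q$ intersect exactly in $Q$ if and only if they form the upper pair or the lower pair. So at each wall the isomorphism either preserves or exchanges the two pairs. The facet shared by two neighbours is a lower facet of one and an upper facet of the other. By connectedness, the behaviour is the same at all walls, and the isomorphism acts on rows by $j\mapsto c+j$ or by $j\mapsto c-j$. In the first case we say that it \emph{preserves direction}.

Suppose that it preserves direction and sends row $p$ to row $p'$. Counting walls gives $m_{p+i}=m'_{p'+i}$ for all $i\ge0$. On each of the paths above, the order from left to right is either preserved or reversed. Two successive paths behave alike if their common row has at least two walls. If that row has only one wall, it has size $2$ and we may twist there. So, by twisting $w'$ at $0$ and at rows $j\ge p'$ of size $2$, we can arrange that the order is preserved in row $p$ and on all these paths. The twist at $0$ is needed only when $m_p\ge3$ and the order in row $p$ is reversed.

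The sign of a flat step records which of its two rows contains the leftmost wall. Hence $w$ and $w'$ now agree from rows $p$ and $p'$ onward. We call this procedure \emph{alignment}. The three remaining steps treat three cases, which the isomorphism respects.

\smallskip
\emph{Step 3: no special wall.} Then $p=p'=1$, and row $1$ is the first row containing a wall. After a reversal, direction is preserved, and alignment gives $w=w'$.

\smallskip
\emph{Step 4: exactly one special wall $Q$, with $e(Q)=3$.} Then either $a_pb_p=0$, or $a_p=b_p=1$ and $\min(A,B)=1$. In the second case $a_{p-1}+b_{p-1}\le1$, so $p=2$ by \eqref{eq:block}. The word then begins with $(2,2,2)$, and a twist at $1$ leads to the first case. After twists at $0$ we may thus assume $b_p=b'_{p'}=0$. The walls of $w$ occupy rows $2,\dots,r-1$, and $Q$ is the rightmost wall of row $p$. The same holds for $w'$. In particular row $p$ is sent to row $p'$, with its order preserved.

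If direction is preserved, counting walls gives $p=p'$ and $a_j=a_j'$ for all $j\le p$. Alignment, which needs no twist at $0$, gives $w=w'$.

If direction is reversed, rows $p,\dots,r-1$ of $w$ correspond to rows $p',\dots,2$ of $w'$. Thus $m_{p+i}=a'_{p'-i}$, and $w$ is non-increasing. For $3\le j\le p'$, the walls in rows $j-1$ and $j$ of $w'$ form a path whose right end is in row $j$. Starting from row $p$, the order from left to right is preserved as long as the rows of $w$ have size at least $3$. So at each flat step of size at least $3$ below row $p$, the rightmost wall is in the upper row, and the sign is $+$. The flat steps of size $2$ can be given the sign $+$ by twists at rows $j\ge p$. Transposing $w$ now brings us back to the case where direction is preserved.

\smallskip
\emph{Step 5: all other cases.} Now $p\ge2$ and $a_p,b_p\ge1$, and likewise for $w'$. The special walls show that row $p$ is sent to row $p'$. Direction is preserved. Indeed, if $m_p=2$, neither block has a wall above this row. If $m_p\ge3$, the walls of rows $p$ and $p+1$ form a connected graph, whereas those of rows $p'-1$ and $p'$ do not, since $Q_0'$ is isolated among them. So we may apply alignment.

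If there are one or three special walls, then $Q_0$ is sent to $Q_0'$. If there are two, they lie at one end of row $p$, with $Q_0$ outermost. Again $Q_0$ is sent to $Q_0'$, unless $m_p=3$ and, up to exchanging $w$ and $w'$, we have $(a_p,b_p)=(2,1)$ and $(a'_{p'},b'_{p'})=(1,2)$. In that exceptional case $Q_L$ is sent to $Q_0'$, so it has no neighbour above, and $a_{p-1}=1$. Also $Q_0$ is sent to $Q_R'$, so $\min(A,B)=1$ and $b_{p-1}=0$. By \eqref{eq:block}, $p=2$, and symmetrically $p'=2$. Both words then begin with $(2,2,3)$ and differ only in $\epsilon_1$. Twists at $0$ and $1$ make them equal.

We may therefore assume that $Q_0$ is sent to $Q_0'$. A wall above row $p$ is formed by left entries exactly when descending from it through neighbours leads to the left of $Q_0$. So the isomorphism preserves the numbers of left walls and of right walls in each row $p-i$. These numbers and the pair $(A,B)$ determine all the $a_j$ and $b_j$. By Lemma \ref{lem:walls}(3), the isomorphism also preserves $\nu=\min(A,B)$ and whether $A=B$. If $A=B$, we conclude that $w=w'$.

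Suppose that $A>B$, the opposite case being symmetric. Then $p=A$ and $(a_1,b_1)=(1,0)$. Let $\rho_L$ and $\rho_R$ be the numbers of rows $j\le p$ containing left walls and right walls. We have $\rho_R<B=\nu$. By \eqref{eq:block} there are two possibilities:
\begin{itemize}
\item $a_2=2$, in which case $\rho_L=p-1\ge\nu$;
\item $a_2=b_2=1$, in which case $p=\nu+1$ and $\rho_L<\nu$.
\end{itemize}
Thus, if $\max(\rho_L,\rho_R)\ge\nu$, the preserved data determine $(A,B)$, and $w=w'$. Otherwise $\{A,B\}=\{\nu,\nu+1\}$ and the word begins with $(p,p,p)$, with opposite signs. The two possibilities for $(A,B)$ then differ by a swap.

\smallskip
This matches all the blocks. Their cones are pointed, so the number of factors $T^*S^1$ is the dimension of the smallest face. The number of factors $\CC$ is then determined by the dimension of the largest face.
\end{proof}

\subsection{The classification}

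Two fibers of Gelfand-Zeitlin systems are \emph{topologically equivalent} if there is a homeomorphism between open neighbourhoods of them, each a union of fibers, that maps fibers onto fibers and the first given fiber onto the second. They are \emph{symplectically equivalent} if this map can be chosen to be a symplectomorphism.

\begin{Theorem}\label{th:main}
Let $F$ and $F'$ be fibers of the Gelfand-Zeitlin systems on two coadjoint orbits, each of a unitary or special orthogonal group. The following are equivalent.
\begin{enumerate}[i)]
\item $F$ and $F'$ are symplectically equivalent.
\item $F$ and $F'$ are topologically equivalent.
\item There is an isomorphism between the posets of faces containing the images of $F$ and $F'$ that preserves the dimensions and fundamental groups of the fibers.
\item After the reductions of Proposition \ref{prop:moves}, the words of the two patterns give the same elementary factors and, up to twists, swaps, reversals and transpositions, the same blocks.
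\end{enumerate}
When these hold, there is a symplectic equivalence that is affine in the Gelfand-Zeitlin functions.
\end{Theorem}

\begin{proof}
Clearly i) implies ii). By Theorem \ref{th:gz} and Proposition \ref{prop:recover}, iii) implies iv). By Theorem \ref{th:gz} and Proposition \ref{prop:moves}, iv) implies i) and the last statement.

Assume ii). The maps $\Lambda$ are proper, so the equivalence induces a homeomorphism between neighbourhoods of the two points in the polytopes. By Lemma \ref{lem:fibers}, the dimension of the open face containing a point is the first Betti number of its fiber. So the homeomorphism preserves, for each $d$, the union of the open faces of dimension $d$. The open faces are the connected components of these unions, and their intersections with a small ball are connected. We therefore obtain a bijection between the faces through the two points. It preserves inclusions by continuity, and it preserves the labels because corresponding fibers are homeomorphic. This is iii).
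\end{proof}

\begin{Corollary}\label{cor:regular}
Two fibers in regular $U(n)$ coadjoint orbits are symplectically equivalent if and only if the tangent cones of the polytopes at their images are combinatorially equivalent.
\end{Corollary}

\begin{proof}
Here all blocks are unitary with $p=1$. A wall has codimension $3$ and lies in four facets. On a face contained in no wall, the equalities form disjoint paths, so the number of facets containing it equals its codimension. The walls are thus the maximal non-simple faces, and can be recognized without labels. Steps 2 and 3 of the proof of Proposition \ref{prop:recover} use nothing else. The dimensions of the faces are preserved because the two cones have the same dimension, so the elementary factors also agree. The converse follows from Theorem \ref{th:main}.
\end{proof}

The following examples show that the hypotheses of Corollary \ref{cor:regular} and Theorem \ref{th:main} cannot be dropped. The first is also relevant to \cite[Question 2.1]{bmmt}, which asks when the affine structure of the base determines a singular Lagrangian fibration.

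\begin{Example}
On the $U(4)$ orbit with spectrum $(1,0,0,-1)$, write the lower rows of a pattern as $(a,0,b)$, $(c,d)$ and $(e)$. Consider the two vertices with $c=d=e=0$ at which $(a,b)=(0,0)$ and $(a,b)=(1,-1)$. Their tangent cones are given by $c\ge0\ge d$ and $c\ge e\ge d$, together with $a-c\ge0$, $d-b\ge0$ at the first vertex and $1-a\ge0$, $b+1\ge0$ at the second. These cones are isomorphic over $\ZZ$. However, the first vertex has the single word $(2,3,2,1)$ and fiber $S^5$. The second has the words $(2,1,2,1)$, $(1,1)$, $(1,1)$ and fiber $S^3$.
\end{Example}

\begin{Example}
We construct two compact multiplicity free $U(5)$ manifolds with fibers that are topologically but not symplectically equivalent. Let $S^1$ act on $\CC^2\times S^2\times(S^2)^3$ by scalars on $\CC^2$, and by rotations of speeds $3,1,\pm1$ on the last three spheres. Let $Y_\pm$ be the reduction at a level so large that the $\CC^2$ coordinate cannot vanish. The group $L_5=U(2)\times T^3$ acts on $Y_\pm$, with $U(2)$ acting diagonally on $\CC^2\times S^2$ and $T^3$ rotating the last three spheres. This action is multiplicity free, since the reductions by $T^3$ are products of two spheres. After shifting the moment map by a large central element whose stabilizer in $U(5)$ is $L_5$, we obtain compact multiplicity free manifolds $M_\pm=U(5)\times_{L_5}Y_\pm$ with cross-sections $Y_\pm$.

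Choose $y\in Y_\pm$ with its last three coordinates on the equator, at the north pole and at the north pole. Choose the size of the first sphere, and the remaining coordinates, so that the $SU(2)$ moment map vanishes at $y$. Up to conjugacy, the stabilizer of $y$ consists of the pairs $(\mathrm{diag}(g_1,g_2),\tau)$ with $\tau_1=g_1^3$. It acts on the slice $\CC^2$ with weights $\tau_2g_1^{-1}$ and $\tau_3g_1^{\mp1}$. So the Marle-Guillemin-Sternberg model at $y$ is
$$N_\pm=(T^*S^3\times\CC^2)/\ZZ_3,$$
where a cube root of unity $\varpi$ acts by scalars on $S^3$ and by $(\varpi,\varpi^{\pm1})$ on $\CC^2$. The group $U(2)$ acts through $S^3$. The $T^3$ moment map consists of $|v_1|^2$, $|v_2|^2$, and a linear combination of these with the trace of the $U(2)$ moment map.

In the $U(5)$ orbit of $y$, choose a point whose pattern has the double eigenvalue once more in the next row, and no other coincidences. By Theorem \ref{th:gz}, the model near its fiber is $T^*T^9\times N_\pm$. The fibers in $N_\pm$ are the level sets of $|v_1|^2$, $|v_2|^2$ and the Gelfand-Zeitlin functions of $U(1)\le U(2)$ on $T^*S^3$. Conjugating $v_2$ is a fiber-preserving diffeomorphism $N_+\to N_-$. But the first Chern class of $N_\pm$ is $1\pm1$ times a generator of $H^2(S^3/\ZZ_3)=\ZZ/3$. Thus the first Chern class vanishes on one of the two fibers and not on the other, and they are not symplectically equivalent.
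\end{Example}

\end{document}
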